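# The unlabeled Procrustes problem in the high noise regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cloud of $k$ points in $\mathbb R^d$ is observed many times. Each copy is rotated, shuffled and corrupted by Gaussian noise of level $\sigma$. Without the shuffling, Pumir, Singer and Boumal showed that the sample complexity is of order $\sigma^4$, and they left the unlabeled problem open. We treat it for generic clouds. Let $m_0$ be the least $m$ with $\binom{m+d}{d}+\binom{m+d-1}{d}>dk$. Order $\sigma^{4m_0}$ observations are always necessary. For fixed $d$, they suffice for all $k$ outside a set of density zero, and order $\sigma^{4m_0+4}$ suffice for all large $k$. The same holds for translated planar projections of a mixture of clouds. Generic clouds are thus separated by invariants of degree $\Theta(k^{1/d})$, against $\Theta(k^2)$ in the worst case. We also find the exponent asymptotically, uniformly over $2\le d<k$, and up to an additive constant for every closed subgroup of the orthogonal group.

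*Keywords:* Procrustes; orbit recovery; point clouds; method of moments.

## 1 Introduction

We study the estimation of $k$ unordered points in $\mathbb R^d$, with $2\le d<k$. The points are the columns $x_1,\dots,x_k$ of a matrix $X$. The data are $N$ independent copies of
$$Y=QXP+\sigma E. \tag{1.1}$$
Here $Q$ is uniform in the orthogonal group $\mathcal O(d)$, $P$ is a uniform permutation matrix, $E$ has independent standard Gaussian entries, and the three are independent. The noise level $\sigma\ge1$ is known.

When $P$ is absent, the Gram matrix $X^TX$ is a complete invariant of degree two, and the optimal mean squared error is of order $\sigma^4/N$ [15]. That paper closes by proposing (1.1) as an extension, along with mixtures, projections and translations. We combine them in the model
$$Y=\Pi QX_sP+\sigma E,\qquad \mathbb P(s=t)=w_t\quad(1\le t\le K), \tag{1.2}$$
where $s$ is independent of the rest and $\Pi$ keeps the first $p$ rows, $2\le p\le d$. For $d=3$ and $p=2$, this is a point cloud analogue of heterogeneous cryo-electron microscopy.

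If the observations are also translated by unknown vectors, we subtract their centroids and restrict the $X_s$ to centered clouds. The noise is then isotropic on the space of centered matrices. Theorems 1.1 and 1.2 cover this variant too.

The parameter is $\theta=(X_1,\dots,X_K,w)$. Its class $[\theta]$ is obtained by applying an orthogonal map and a reordering to each cloud, and by permuting the pairs $(X_s,w_s)$. Let $\rho(\theta,\theta')$ be the Euclidean distance between the classes. A property holds for *generic* $\theta$ if it holds outside the zero set of a nonzero polynomial on the parameter space.

At high noise, the difficulty of the problem is governed by the moments
$$M_l(\theta)=\mathbb E\big[(\Pi QX_sP)^{\otimes l}\big],\qquad \mathbf M_m=(M_1,\dots,M_{2m}).$$
Those of odd order vanish. We define two thresholds.

- $m_+$ is the least $m$ such that, for generic $\theta$ and every $\theta'$, the equality $\mathbf M_m(\theta')=\mathbf M_m(\theta)$ implies $[\theta']=[\theta]$.
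- $m_-$ is the least $m$ such that, at generic $\theta$, the kernel of the differential of $\mathbf M_m$ is the tangent space of $[\theta]$.

The constant rank theorem gives $m_-\le m_+$. Finally, put
$$D_m=\binom{m+d}{d}+\binom{m+d-1}{d},\qquad m_0=\min\{m: D_m>dk\}.$$

**Theorem 1.1.** *In model (1.2):*

*(a) We always have $m_-\ge m_0$.*

*(b) There is a constant $C=C(d,K)$ such that $m_+\le m$ whenever $k\ge C$ and $D_m\ge dk+C$.*

*Consequently, for fixed $d$ and $K$, we have $m_-=m_+=m_0$ for all but $O(n^{1/d})$ of the integers $k\le n$, and $m_+\le m_0+1$ for all large $k$.*

**Theorem 1.2.** *Suppose $m_+<\infty$. For generic $\theta_0$ and every small enough neighborhood $U$ of $\theta_0$, there are constants $c_1,c_2>0$ such that, for all $\sigma\ge1$ and $N\ge1$,*
$$c_1\min\Big\{1,\frac{\sigma^{4m_-}}N\Big\}\le\inf_{\hat\theta}\sup_{\theta\in U}\mathbb E\,\rho^2(\hat\theta,\theta)\le c_2\min\Big\{1,\frac{\sigma^{4m_+}}N\Big\}.$$
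*The upper bound is attained by Algorithm 1, which does not use $\theta_0$.*

For fixed $d$, we have $m_0\sim(d\cdot d!\,k/2)^{1/d}$. This is $\sqrt{2k}$ in the plane and $(9k)^{1/3}$ in space. For $d=3$ and $k=100$, the setting of the experiments in [15], losing the labels raises the sample complexity from $\sigma^4$ to at least $\sigma^{36}$. On the other hand, $m_0$ depends on neither $p$ nor $K$. Once the labels are lost, projection and heterogeneity leave the exponent unchanged for almost all $k$.

Section 2 identifies the information carried by $\mathbf M_m$: up to a bounded number of exceptions, it consists of the power sums of degree at most $m$ of the lifted points $(x_i,|x_i|^2)$. Section 3 shows that these power sums can be inverted at the parameter count. Section 4 proves the lower bounds, then treats other groups (Theorem 4.1) and growing dimension (Theorem 4.2).

### Related work

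The link between invariants of degree $r$ and sample complexity $\sigma^{2r}$ is due to [1, 5, 6]. Theorem 1.2 follows their method and that of [15]. The new content is the determination of the degree.

The closest result is by Hordan, Derksen, Petrache and Dym [13]. They prove that the degree needed to separate *all* unlabeled clouds lies between $k^2/4-1$ and $6dk^2$. Boutin and Kemper [9] showed that a generic cloud is determined by its unordered pairwise distances. Blum-Smith, Huang, Cuturi and Villar [8] construct small families of generically separating features. We know of no earlier determination of the optimal generic degree, even in order of magnitude. Balanov, Bendory and Edidin [4] show that tomographic projection to dimension $p$ preserves moments of order at most $p$, which is far below the orders needed here.

Several of our tools come from elsewhere. Expanding invariants in harmonic power sums is the basis of the atomic cluster expansion [11], and [13] observes that harmonics of order at most $r/2$ suffice in degree $r$. Using known low order terms to linearize higher order equations is the frequency marching of [5]. Our interpolation argument adapts the stationarity lemma of Ådlandsvik [2], Nenashev [14], and Blomenhofer and Casarotti [7]. The use of Hessians to certify uniqueness is familiar from tensor decomposition [10].

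## 2 Invariant features approach

### 2.1 Invariant polynomials

For a polynomial $f$ on $\mathbb R^d$, write
$$\mu_X(f)=\sum_i f(x_i),\qquad T_j(X)=\sum_i x_i^{\otimes j}.$$
We identify symmetric tensors with homogeneous polynomials. By a classical theorem [16], every homogeneous permutation invariant polynomial of degree $r$ is a linear combination of products $\prod_i\mu_X(f_i)$, with $f_i$ homogeneous and $\sum_i\deg f_i=r$.

Let $\mathcal H_\ell$ be the space of harmonic homogeneous polynomials of degree $\ell$. These are absolutely irreducible, pairwise inequivalent representations of $\mathcal O(d)$, and the polynomial ring is the direct sum of the spaces $|x|^{2a}\mathcal H_\ell$. Define
$$\mathcal P_m=\bigoplus_{a+\ell\le m}|x|^{2a}\mathcal H_\ell .$$
Equivalently, $\mathcal P_m$ consists of the polynomials of degree at most $m$ in $(x,|x|^2)$. It has dimension $D_m$ and is stable under rigid motions.

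**Proposition 2.1.** *Every $\mathcal O(d)\times S_k$ invariant polynomial of degree at most $2m$ is a polynomial function of the restriction of $\mu_X$ to $\mathcal P_m$.*

*Proof.* Such invariants are spanned by the averages
$$\mathbb E_Q\prod_i\mu_{QX}(f_i),\qquad f_i\in|x|^{2a_i}\mathcal H_{\ell_i},\qquad \sum_i(2a_i+\ell_i)\le2m. \tag{2.1}$$
As a function of $Q$, the first factor is a matrix coefficient of $\mathcal H_{\ell_1}$. The product of the others is a matrix coefficient of $(\mathbb R^d)^{\otimes j}$, with $j\le 2m-2a_1-\ell_1$.

A planar rotation by the angle $\varphi$ has the eigenvalue $e^{\mathrm i\ell\varphi}$ on $\mathcal H_\ell$. So $\mathcal H_\ell$ does not occur in $(\mathbb R^d)^{\otimes j}$ when $j<\ell$. By Schur orthogonality, (2.1) vanishes identically unless $a_1+\ell_1\le m$, that is, unless $f_1\in\mathcal P_m$. The same applies to every factor. ∎

The main step is a converse. It loses only a bounded number of dimensions, and it survives projection and mixing.

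**Proposition 2.2.** *There are constants $\ell_0$ and $C_0$, depending only on $d$ and $K$, with the following property. Let $k,m\ge C_0$, and put*
$$\mathcal P_m^\circ=\bigoplus_{a+\ell\le m,\ a\le m-2\ell_0}|x|^{2a}\mathcal H_\ell .$$
*If $\theta$ is generic and $\mathbf M_m(\theta')=\mathbf M_m(\theta)$, then some representative of $[\theta']$ satisfies $w'=w$ and $\mu_{X'_s}=\mu_{X_s}$ on $\mathcal P_m^\circ$ for every $s$.*

*Proof.* See Appendix A. ∎

We often prove that a rank condition holds generically by exhibiting one complex example. This suffices because real points are Zariski dense. The next lemma supplies the examples.

**Lemma 2.3.** *If $k\ge J^2d^J$, then any complex symmetric tensors of orders $1,\dots,J$ equal $T_1(X),\dots,T_J(X)$ for some $X\in\mathbb C^{d\times k}$.*

*Proof.* A symmetric tensor of order $j$ is a sum of at most $d^j$ powers $x^{\otimes j}$. By Newton's identities, there are $\zeta_1,\dots,\zeta_J\in\mathbb C$ with $\sum_a\zeta_a^i=\delta_{ij}$ for $1\le i\le J$. The points $\zeta_ax$ contribute $x^{\otimes j}$ to $T_j$ and nothing to the other $T_i$ with $i\le J$. Collect all these points and pad with zeros. ∎

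### 2.2 Estimation algorithm

Fix a strict upper bound $R$ on the norms of the clouds. Let $\Theta_R$ be the compact set of parameters with all $\|X_s\|_F\le R$.

> **Algorithm 1.** Given $Y_1,\dots,Y_N$, $\sigma$, $R$ and $m$:
>
> 1. For $l\le2m$, compute the Hermite statistic $\hat M_l=\frac1N\sum_n\mathbb E_{E'}\big[(Y_n+\mathrm i\sigma E')^{\otimes l}\big]$, where $E'$ is an independent copy of $E$.
> 2. Return a minimizer $\hat\theta$ of $\|(\hat M_1,\dots,\hat M_{2m})-\mathbf M_m(\theta')\|$ over $\theta'\in\Theta_R$.

All moments $\mathbb E(E+\mathrm iE')^{\otimes l}$ with $l\ge1$ vanish, so $\hat M_l$ is unbiased. Each summand is a polynomial of degree at most $l$ in $\sigma$. Writing $\hat{\mathbf M}_m=(\hat M_1,\dots,\hat M_{2m})$, we get, uniformly on $\Theta_R$,
$$\mathbb E\|\hat{\mathbf M}_m-\mathbf M_m(\theta)\|^2=O(\sigma^{4m}/N). \tag{2.2}$$

## 3 Stability of the estimator

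### 3.1 Inversion of the power sums

Results on secant varieties attach a free weight to each point, and so need $(d+1)k$ equations. Our weights all equal one, and we must get down to $dk$ equations.

Call a finite dimensional space $\mathcal F$ of polynomials *$k$-flexible* if it has the following property. For generic $X$ and any $i\ne j$, an element of $\mathcal F$ can have arbitrarily prescribed gradients at all $k$ points, together with arbitrarily prescribed Hessians at $x_i$ and $x_j$.

**Proposition 3.1.** *Let $\mathcal F$ be $k$-flexible and contain all polynomials of degree at most two. For generic $X$, every $X'$ with $\mu_{X'}=\mu_X$ on $\mathcal F$ is a reordering of $X$.*

*Proof.* Work over $\mathbb C$ and let $\Phi(X)=\mu_X|_{\mathcal F}$. By flexibility, $\Phi$ is generically an immersion, so the closure $\mathcal V$ of its image has dimension $dk$. The locus where $\Phi$ is not an immersion has an image of smaller dimension. For generic $X$, the point $\Phi(X)$ is therefore a smooth point of $\mathcal V$, and $\Phi$ is an immersion at *every* preimage $X'$.

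Hence there is a local biholomorphism $\psi$ with $\psi(X)=X'$ and $\Phi\circ\psi=\Phi$. Let $V$ be its differential at $X$.

Suppose $f\in\mathcal F$ has zero gradient at every $x_i$. The function $X\mapsto\mu_X(f)$ is then critical at $X$, and thus at $X'$. Its Hessians at these two points are block diagonal, with $d\times d$ blocks, and satisfy
$$H_f(X)=V^TH_f(X')V.$$

Choose two such polynomials $f,g$ so that $H_f(X)$ is invertible and the blocks of $A(X)=H_f(X)^{-1}H_g(X)$ have pairwise disjoint spectra. This is possible because each of these finitely many requirements holds, by flexibility, on a nonempty Zariski open set of pairs $(f,g)$. Then $A(X')V=VA(X)$.

Fix $j$ and take an eigenvector $\xi$ of $A(X')$ supported in block $j$. Then $V^{-1}\xi$ is an eigenvector of $A(X)$, so it is supported in a single block $i$. The identity $d\Phi_X(V^{-1}\xi)=d\Phi_{X'}(\xi)$ reads
$$v\cdot\nabla h(x_i)=v'\cdot\nabla h(x'_j)\qquad(h\in\mathcal F),$$
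with nonzero $v,v'\in\mathbb C^d$. Linear $h$ give $v=v'$. Quadratic $h$ then give $x'_j=x_i$.

So every point of $X'$ is a point of $X$. The points of $X'$ are distinct, because $\Phi$ is an immersion at $X'$. ∎

Let $D'_m$ denote the dimension of $\mathcal P_m$ in $d-1$ variables, so that $D'_m=O(m^{d-1})$.

**Proposition 3.2.** *Let $\mathcal F\subset\mathcal P_m$ be a subspace containing all polynomials of degree at most five. If $\dim\mathcal F\ge\max\{dk,(d+1)D'_m\}+3d^2$, then $\mathcal F$ is $k$-flexible.*

*Proof.* See Appendix B. ∎

*Proof of Theorem 1.1(b).* The space $\mathcal P_m^\circ$ has codimension $D_{2\ell_0-1}$ in $\mathcal P_m$, which does not depend on $m$. If $C$ is large, the hypotheses force $m$ to be large. Since $D_m/D'_m\to\infty$, Proposition 3.2 then applies to $\mathcal P_m^\circ$. Propositions 2.2 and 3.1 give $[\theta']=[\theta]$.

For centered clouds, note that $\mathcal P_m^\circ$ is the kernel of the iterated Laplacian $\Delta^{m-2\ell_0+1}$ on $\mathcal P_m$. It is therefore stable under translations, and so is the conclusion of Proposition 3.1. That conclusion holds on a translation invariant, dense Zariski open set, hence for generic centered clouds. ∎

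### 3.2 Upper bound on the estimation error

*Proof of the upper bound in Theorem 1.2.* Take $m=m_+$ and a generic $\theta_0$ in the interior of $\Theta_R$. Since $m\ge m_-$, the map $\mathbf M_m$ is bi-Lipschitz on a small slice through $\theta_0$ normal to $[\theta_0]$. The classes meeting that slice fill an open neighborhood $W$ of $[\theta_0]$.

On the compact set $\Theta_R\setminus W$, the map $\mathbf M_m$ stays away from $\mathbf M_m(\theta_0)$. It thus stays away from $\mathbf M_m(U)$ when $U$ is small. So there is a constant $L$ with
$$\rho(\theta,\theta')\le L\|\mathbf M_m(\theta)-\mathbf M_m(\theta')\|\qquad(\theta\in U,\ \theta'\in\Theta_R).$$
The definition of $\hat\theta$ gives $\rho(\hat\theta,\theta)\le2L\|\hat{\mathbf M}_m-\mathbf M_m(\theta)\|$. Conclude with (2.2) and the boundedness of $\Theta_R$. ∎

## 4 Statistical optimality of the estimator

### 4.1 Lower bounds for high noise regimes

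*Proof of Theorem 1.1(a).* Each entry of $M_l$ has the form $\sum_sw_sI(X_s)$, with $I$ an invariant of degree $l$. The invariants of degree two are spanned by $|T_1|^2$ and $\operatorname{Tr}T_2$, whereas a generic class has codimension at least three. So $m_-\ge2$.

Now let $2\le m<m_0$. The differential of $X\mapsto\mu_X|_{\mathcal P_m}$ at $X_1$ has rank at most $D_m-1<dk$. It has a nonzero kernel vector $\dot X$, which is centered because $\mathcal P_m$ contains the linear functions. By Proposition 2.1, moving $X_1$ in the direction $\dot X$ lies in the kernel of $d\mathbf M_m$.

Suppose $\dot X=AX_1$ with $A$ skew-symmetric. Since $\mathcal P_m$ contains the quadratics, $A$ commutes with $X_1X_1^T$. That matrix generically has distinct eigenvalues, which forces $A=0$. So $\dot X$ is not tangent to the class, and $m<m_-$. ∎

The last assertion of Theorem 1.1 follows. Each $m$ accounts for boundedly many $k$ with $dk<D_m<dk+C$, and $D_{m+1}-D_m\to\infty$.

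*Proof of the lower bound in Theorem 1.2.* By the constant rank theorem, $\mathbf M_{m_--1}$ is constant along a smooth curve $\theta_t$ through $\theta_0$ that is not tangent to $[\theta_0]$. For small $t$, we have $\rho(\theta_t,\theta_0)\ge c|t|$ and $\|M_l(\theta_t)-M_l(\theta_0)\|\le B^l|t|$, with constants $c,B>0$.

The noiseless signal has mean zero and norm at most $R$. Under these two conditions, the computation in the appendix of [15] (see also [5, 6]) gives
$$\chi^2(\mathbb P_{\theta_t}\,\|\,\mathbb P_{\theta_0})\le e^{R^2/(2\sigma^2)}\sum_{l\ge1}\frac{\|M_l(\theta_t)-M_l(\theta_0)\|^2}{\sigma^{2l}\,l!}.$$
The terms with $l<2m_-$ vanish, so the right side is $O(t^2\sigma^{-4m_-})$.

Take $t$ to be a small multiple of $\min\{1,\sigma^{2m_-}/\sqrt N\}$. The laws of the $N$ observations are then within $1/2$ in total variation. Le Cam's two point bound gives a risk of order at least $t^2$. ∎

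### 4.2 A comment regarding other groups

Let $G$ be any closed subgroup of $\mathcal O(d)$. For an irreducible complex representation $\pi$ of $G$, let $|\pi|$ be the least $j$ such that $\pi$ occurs in $(\mathbb C^d)^{\otimes j}$. Let $\mathcal P^G_r$ be spanned by the $\pi$-isotypic polynomials of degree at most $r-|\pi|$, over all $\pi$. For instance, $\mathcal P^{\mathcal O(d)}_{2m}$ is the complexification of $\mathcal P_m$. Put
$$r_0=\min\{r:\dim\mathcal P_r^G>dk\}.$$

**Theorem 4.1.** *There is a constant $C_G$ such that, for $k\ge C_G$, the $G\times S_k$ invariants of degree at most $r_0+C_G$ determine the orbit of a generic cloud. Those of degree less than $r_0$ do not determine it, even locally.*

By a *covariant* we mean a tensor obtained from a product $T_{j_1}\otimes\dots\otimes T_{j_q}$ by contracting some pairs of slots and permuting the others. It is an equivariant function of $X$, of degree $j_1+\dots+j_q$.

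*Proof.* The proof of Proposition 2.1 shows that invariants of degree at most $r$ are polynomial functions of $\mu_X|_{\mathcal P_r^G}$. This space contains all polynomials of degree at most $r/2$. The negative statement follows as in Section 4.1.

For the positive statement, take $T_{2i}=e_i^{\otimes 2i}$ and $T_{2i+1}=e_i^{\otimes(2i+1)}$ for $i\le d$. Contracting these two tensors gives $e_i$, and $e_i^{\otimes q}$ is a product of copies of $T_{2i}$ and fewer than $2i$ copies of $e_i$. By Lemma 2.3, for each $j$ and generic $X$, the covariants in $T_1,\dots,T_{2d+1}$ of degree at most $j+O_d(1)$ span $(\mathbb C^d)^{\otimes j}$.

Suppose $X'$ has the same invariants as $X$ up to degree $r+C'$, where $C'=C'(G)$ is large. Finitely many polynomials separate the $G$-orbits of tuples $(T_1,\dots,T_{2d+1})$. After acting on $X'$ by an element of $G$, we may assume these tensors agree.

Let $f\in\mathcal P^G_r$ be $\pi$-isotypic. Consider the invariants
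$$\int_G\mu_{gX}(f)\,\langle A,gB(X)\rangle\,dg,$$
where $B$ is one of the above covariants with $j=|\pi|$, and $A$ is any tensor. They have degree at most $r+C'$. So $g\mapsto\mu_{gX}(f)-\mu_{gX'}(f)$ is orthogonal to all matrix coefficients of $(\mathbb C^d)^{\otimes|\pi|}$. It lies in their span, hence it vanishes. Thus $\mu_{X'}=\mu_X$ on $\mathcal P_r^G$.

Take $r=r_0+6d^2$. The powers of $|x|^2$ show that $\dim\mathcal P^G_r\ge dk+3d^2$. This dimension is also of order $r^d$, and $\mathcal P_r^G$ is the complexification of a subspace of $\mathcal P_r$. Propositions 3.2 and 3.1 conclude. ∎

### 4.3 Dimension regimes

When $d$ grows, a second obstruction appears. There are only about $m^m$ ways to contract $2m$ slots, and this can be too few to reach all of $\mathcal P_m$. The two costs turn out to add.

**Theorem 4.2.** *In model (1.1), as $k\to\infty$ and uniformly in $2\le d<k$, both $m_-$ and $m_+$ equal*
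$$(1+o(1))\Big(m_0+\frac{\log(dk)}{\log\log k}\Big).$$

*Proof.* See Appendix C. ∎

For $d=O(\log k)$, the first term dominates. For $d=(\log k)^\alpha$ with $\alpha>1$, both terms matter, and $m_\pm\sim\frac{\alpha}{\alpha-1}\frac{\log k}{\log\log k}$. In particular, the exponent tends to infinity with $k$ in every dimension.

## 5 Perspectives

For the exceptional values of $k$ in Theorem 1.1, we do not decide between $m_0$ and $m_0+1$. Our constant $C(d,K)$ is also very large, so for small clouds only the lower bound is informative.

The constants in Theorem 1.2 depend on $k$ and on the cloud. Controlling them would give the sample complexity at a fixed noise level as $k$ grows. Finally, the size of the problem in step 2 of Algorithm 1 does not depend on $N$ or $\sigma$, but we do not know how to solve it in time polynomial in $k$.

## Appendix A. From moments to power sums

We prove Proposition 2.2 using only the first two rows of the observation. If $q_1,q_2$ are the first two rows of $Q$, then $u=q_1+\mathrm iq_2$ is uniformly distributed on
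$$\mathcal U=\{u\in\mathbb C^d:\ u\cdot u=0,\ u\cdot\bar u=2\},$$
where the dot product is bilinear. On $\Omega=\mathcal U\times\{1,\dots,K\}$, define
$$F_{a,b}(u,s)=\sum_{x\in X_s}(u\cdot x)^a(\bar u\cdot x)^b,\qquad Z_a=F_{a,0}.$$
Each $F_{a,b}$ is a polynomial of degree $a+b$ in the noiseless observation. So $\mathbf M_m$ determines the expectation of every product of these functions of total degree at most $2m$.

Primes refer to $\theta'$, and $1_t$ is the indicator of the sheet $s=t$. Put $n=dK$, $c=n^2+n+1$ and $\ell_0=n^2c^2$. Assume $k\ge c^2d^c$, and write $Z=(Z_1,\dots,Z_c)$.

### A.1 Functions of the pose

**Lemma A.1.** *Let $\ell\ge\ell_0$. For generic $\theta$, every function $1_tu^\alpha$ with $|\alpha|=\ell$ is a linear combination of products $Z_{a_1}\cdots Z_{a_q}$ with $a_i\le c$ and $\sum_ia_i=\ell$.*

*Proof.* Let $y_1,\dots,y_n$ be the functions $1_tu_j$. The products lie in the span of the monomials of degree $\ell$ in $y$, and we claim that they span it. One complex centered example suffices.

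By Lemma 2.3, we may take $Z_1=0$ and
$$Z_{2i}=y_i^{2i},\qquad Z_{2i+1}=y_i^{2i+1}\qquad(1\le i\le n).$$
There remain $n^2-n$ indices $a\le c$. Assign one to each ordered pair $i\ne j$, and set $Z_a=y_i^{a-1}y_j$.

In a monomial $y^\beta$ of degree $\ell$, some exponent $\beta_i$ is at least $nc^2$. For each $j\ne i$, produce the factor $y_j^{\beta_j}$ from copies of $y_j^{2j}$ and fewer than $2j$ copies of $y_i^{a-1}y_j$. This uses at most $(n-1)c^2$ factors $y_i$. The remaining exponent of $y_i$ is at least $c^2$, so it is a nonnegative integer combination of $2i$ and $2i+1$. ∎

Take $\theta$ with positive weights for which the lemma holds at all $\ell_0\le\ell\le2m$. For any $\alpha$,
$$1_tu^\alpha=2^{-\ell_0}\sum_{|\beta|=\ell_0}\binom{\ell_0}{\beta}\,\big(1_tu^{\alpha+\beta}\big)\,\overline{\big(1_tu^\beta\big)}. \tag{A.1}$$
Count $Z_a$ and $\bar Z_a$ as having degree $a$. For $|\alpha|<\ell_0$, it follows that $1_tu^\alpha$ is a polynomial in $Z,\bar Z$ of degree $|\alpha|+2\ell_0$.

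### A.2 Alignment

**Lemma A.2.** *If $m\ge C_0(d,K)$ and $\mathbf M_m(\theta')=\mathbf M_m(\theta)$, then some representative of $[\theta']$ has $w'=w$ and $Z'=Z$.*

*Proof.* The map $y$ identifies $\Omega$ with a real algebraic subset of $\mathbb C^n$, on which $Z$ is polynomial. By (A.1), there is a real polynomial map $\psi$ with $\psi\circ Z=\mathrm{id}_\Omega$. Hence
$$Z(\Omega)=\{\zeta:\ \psi(\zeta)\in\Omega,\ Z(\psi(\zeta))=\zeta\}$$
is the zero set of a sum of squares $\Gamma$, whose degree is bounded in terms of $d$ and $K$.

For $C_0$ large, we get $\mathbb E\,\Gamma(Z')=\mathbb E\,\Gamma(Z)=0$. So for each $t$ with $w'_t>0$, the continuous map $\tau_t=\psi\circ Z'(\cdot,t)$ sends $\mathcal U$ into $\Omega$, and
$$Z\circ\tau_t=Z'(\cdot,t).$$

Under $u\mapsto e^{\mathrm i\varphi}u$, both $Z_a$ and $Z'_a$ are multiplied by $e^{\mathrm ia\varphi}$. Under $u\mapsto\bar u$, both are conjugated. Since $Z$ is injective, $\tau_t$ commutes with these operations. The set $\mathcal U$ is connected if $d\ge3$, and is a single orbit of these operations if $d=2$. So $\tau_t$ takes its values in one sheet $\pi(t)$.

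By (A.1), each $1_s$ is a polynomial of bounded degree in $Z,\bar Z$. Comparing expectations gives $w_s=\sum_{\pi(t)=s}w'_t$. All $K$ weights $w_s$ are positive, so all $w'_t$ are positive and $\pi$ is a bijection. Relabel so that $\pi$ is the identity and $w'=w$.

We next show that $\tau=\tau_t:\mathcal U\to\mathcal U$ is given by an orthogonal matrix. For $d=2$, pick $A\in\mathcal O(2)$ that agrees with $\tau$ at one point. By equivariance, it agrees everywhere.

For $d\ge3$, the graded ring $\mathcal R=\mathbb C[u]/(u\cdot u)$ is an integrally closed domain [12, Exercise II.6.5(a)]. Homogeneous identities on $\mathcal U$ hold in $\mathcal R$, because every nonzero null vector is a multiple of a point of $\mathcal U$. Evaluate the identities of Lemma A.1 at $(\tau(u),t)$. For $|\alpha|\in\{\ell_0,\ell_0+1\}$, they express $\tau(u)^\alpha$ through the $Z'_a(u,t)$. Therefore
$$\tau(u)^\alpha=h_\alpha(u),\qquad h_\alpha\in\mathcal R\text{ homogeneous of degree }|\alpha|.$$

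Choose $|\alpha|=\ell_0$ with $h_\alpha\ne0$. The fraction $h_{\alpha+e_j}/h_\alpha$ has $\ell_0$-th power $h_{\ell_0e_j}$, so it lies in $\mathcal R$. By degree, it is a linear form. It equals the $j$-th coordinate of $\tau$ on the dense subset of $\mathcal U$ where $h_\alpha\neq0$, and hence everywhere.

Thus $\tau(u)=Au$ for a complex matrix $A$. This matrix is real, because $\tau$ commutes with conjugation. It is orthogonal, because it preserves orthonormal pairs.

In both cases $Z'(u,t)=Z(Au,t)$. Replacing $X'_t$ by $AX'_t$, for each $t$, gives $Z'=Z$. ∎

### A.3 Proof of Proposition 2.2

Choose $\theta'$ as in Lemma A.2. Let $h\in\mathcal H_\ell$, with $a+\ell\le m$ and $a\le m-2\ell_0$. The function $1_th(\bar u)$ is a polynomial in $Z,\bar Z$. Its degree is $\ell$ if $\ell\ge\ell_0$, and $\ell+2\ell_0$ otherwise. In both cases, its product with $F_{a+\ell,a}$ has degree at most $2m$.

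Since $Z'=Z$ and $w'=w$, comparing expectations gives
$$\mu_{X'_t}(g_h)=\mu_{X_t}(g_h),\qquad g_h(x)=\mathbb E_u\big[(u\cdot x)^{a+\ell}(\bar u\cdot x)^a\,h(\bar u)\big].$$

The map $h\mapsto g_h$ is $\mathcal O(d)$-equivariant, with values in the forms of degree $2a+\ell$. By Schur's lemma, $g_h=\kappa|x|^{2a}h$ for a constant $\kappa$. Let $h$ be the harmonic part of $(e_1\cdot x)^\ell$. Then $h(\bar u)=\bar u_1^\ell$, since $\bar u$ is a null vector. So $g_h(e_1)=\mathbb E|u_1|^{2a+2\ell}>0$, and $\kappa\ne0$. ∎

## Appendix B. Polynomials with prescribed critical points

We prove Proposition 3.2. Fix two distinct points. Gradients and Hessians there are $d(d+3)$ independent conditions on polynomials of degree at most five. Let $L_0$ be their common kernel in $\mathcal F$, taken modulo constants. Then
$$\dim L_0=\dim\mathcal F-1-d(d+3)\ge(d+1)D'_m. \tag{B.1}$$

For generic points $\xi_1,\xi_2,\dots$, let $L_j\subset L_0$ consist of the elements critical at $\xi_1,\dots,\xi_j$. Put
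$$W(x;\xi_1,\dots,\xi_j)=\{\nabla f(x):f\in L_j\}.$$
For generic $x$, this space has dimension $r_j=\dim L_j-\dim L_{j+1}$. The sequence $r_j$ is nonincreasing, and $r_j=0$ only if $L_j=0$.

**Claim.** *If $0<r_j<d$, then $r_{j+1}<r_j$.*

Suppose instead that $r_{j+1}=r_j$. By inclusion and equality of dimensions, generically
$$W(x;\xi_1,\dots,\xi_j)=W(x;\xi_1,\dots,\xi_{j+1})=W(x;\xi_2,\dots,\xi_{j+1}).$$
This rational family of subspaces thus does not depend on $\xi_1$, nor, by symmetry, on any $\xi_i$. Call it $W(x)$. It is a proper subspace, so some nonzero polynomial vector field $v(x)$ is orthogonal to it. Hence $L_j$ lies in the space
$$L_*=\{f\in L_0:\ v\cdot\nabla f\equiv0\},$$
which does not depend on the $\xi_i$.

Take an affine hyperplane transverse to $v$ at some point. If $f\in L_*$ is constant on it, then $f$ is constant on an open set swept out by the flow of $v$, and hence everywhere. Restriction to the hyperplane is therefore injective on $L_*$. So $\dim L_*<D'_m$.

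Each generic point imposes at least one condition on a nonzero subspace of $L_*$. Since $L_j\ne0$, it follows that $j<\dim L_*$. Therefore
$$\dim L_0\le\dim L_j+dj<(d+1)D'_m,$$
contradicting (B.1). This proves the claim.

By the claim, $r_j<d$ implies $\dim L_j=\sum_{i\ge j}r_i\le\binom d2$. But for $j\le k-3$ we have $\dim L_j\ge\dim L_0-d(k-3)\ge2d^2-1$. So $r_0=\dots=r_{k-3}=d$. The gradients at the other $k-2$ points are thus independent conditions on $L_0$, as required. ∎

## Appendix C. Growing dimension

We prove Theorem 4.2. Put $\Lambda=\log k$ and $\lambda=\log(dk)/\log\Lambda$. In model (1.1), the entries of $\mathbf M_m$ and the constants span all invariants of degree at most $2m$.

### C.1 Lower bound

We first show that, for $0\le h\le m$,
$$\operatorname{rank}d\mathbf M_m\le(m+1)D_h+128^m\,m^{m-h}. \tag{C.1}$$
The averages (2.1) with all $\ell_i\le h$ are functions of at most $(m+1)D_h$ power sums.

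Suppose instead that $\ell_1>h$. Then (2.1) is an invariant multilinear function of a traceless symmetric tensor of order $\ell_1$, determined by $(a_1,\ell_1)$, and of tensors $T_{j_2},\dots,T_{j_q}$ of total order at most $2m-\ell_1$. By the first fundamental theorem for $\mathcal O(d)$ [16], it is a linear combination of complete contractions. Those that pair two slots of the traceless tensor vanish. The others are specified by:

- the pair $(a_1,\ell_1)$, in at most $(m+1)^2$ ways;
- the list $(j_2,\dots,j_q)$, in at most $4^m$ ways;
- the set of slots paired with the traceless tensor, in at most $4^m$ ways;
- a pairing of the at most $2(m-\ell_1)$ remaining slots, in at most $(2m)^{m-h}$ ways.

This proves (C.1).

Now suppose that $m=m_-\le(1-\varepsilon)(m_0+\lambda)$ along a sequence with $k\to\infty$. Since $m\ge m_0$, we get $m=O(\lambda)=o(\Lambda)$. The inequality $dk<D_{m_0}\le2^{m_0+d+1}$ then forces $d\ge m_0$. Hence $D_{i+1}\ge2D_i$ for $i<m_0$.

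Take $h=\max\{0,\ m_0-1-\lceil\log_2(4m+4)\rceil\}$. Then $(m+1)D_h\le dk/4$ and $h\ge m_0-o(\lambda)$. The rank in (C.1) is $dk-\binom d2\ge dk/2$, so
$$(m-h)\log m\ge\log(dk)-O(\lambda).$$
As $\log m\le\log\Lambda$, we obtain $m\ge m_0+(1-o(1))\lambda$, a contradiction.

### C.2 Inversion in high dimension

Put
$$m_1(d,k)=3+\min\Big\{m\ge5:\tbinom{m+d}{d}\ge(d+1)k\Big\}.$$

**Lemma C.1.** *A generic cloud is determined up to order by $T_1,\dots,T_{m_1}$.*

*Proof.* The Alexander–Hirschowitz theorem [3] states that, if $m\ge5$ and $\binom{m+d}d\ge(d+1)k$, then polynomials of degree at most $m$ interpolate arbitrary values and gradients at $k$ generic points.

It remains to adjust two Hessians. Take such a polynomial that equals one at $x_i$ and has double zeros at the other points. Multiply it by an affine function equal to one at $x_i$ and zero at $x_j$, and by any quadratic form in $x-x_i$. The product has zero gradient at all points, zero Hessian at $x_j$, and an arbitrary Hessian at $x_i$. So Proposition 3.1 applies. ∎

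Raising $m$ by one multiplies $\binom{m+d}d$ by $1+d/(m+1)$. Moreover $\binom{m_0+d}d>dk/2$, and raising $m_0$ by $\lceil2m_0/(d-2)\rceil$ at least triples this binomial. Hence, as $d\to\infty$,
$$m_1\le(1+o(1))m_0+O(1),\qquad m_1\log\Big(1+\frac d{m_1}\Big)\le\log\binom{m_1+d}d\le\Lambda+8\log(d+1). \tag{C.2}$$

### C.3 Covariants of low degree

**Lemma C.2.** *For each small $\varepsilon>0$ there is $J$ such that, as $d,k\to\infty$, one can choose symmetric tensors $T_1,\dots,T_J$ with the following properties. The constants in $O(\varepsilon)$ are absolute.*

*(i) Their vector covariants of degree at most $(2+O(\varepsilon))\frac{\log d}{\log\Lambda}+o\big(\frac{\Lambda}{\log\Lambda}\big)$ span $\mathbb R^d$.*

*(ii) If $\log d=o(\Lambda)$, then for each $\ell\le m_1$, their covariants of order $\ell$ and degree at most $(1+O(\varepsilon))(m_1+2\lambda)$ span the symmetric tensors, after symmetrization.*

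*Proof.* Write symmetric tensors as forms in $z_1,\dots,z_d$. Contraction with $e_a$ is then differentiation in $z_a$. We ignore nonzero scalar factors.

Let $\nu=\min\{d,\Lambda\}$ and $n=\lfloor\nu/\log^2\nu\rfloor$. Then $\log n\sim\log\nu$ and $n=o(\Lambda/\log\Lambda)$. Call $e_1,\dots,e_n$ the *letters*. Fix the constants
$$t=\lceil2/\varepsilon\rceil,\qquad A=t/\varepsilon,\qquad b=\lceil(A+3)/\varepsilon\rceil.$$
Choose an integer $J>b+(b+1)(A+1)+2$ with $\kappa=J/(J-2)\le1+\varepsilon$.

*Producing letters.* Set
$$T_1=z_1,\quad T_2=\Big(\sum_az_a\Big)^2,\quad T_3=\sum_{a\le n}z_a^2z_{a+1},\quad T_J=\sum_{a\le n+1}z_a^J.$$
Contraction with $T_J$ turns one copy of $e_a$ into $J-1$ copies. Contraction with $T_3$ turns two copies of $e_a$ into one $e_{a+1}$. Contraction with $T_2T_1$ deletes a surplus copy. Treat $a=1,\dots,n+1$ in turn. This produces any tensor product of $q$ vectors among $e_1,\dots,e_{n+1}$ in degree at most $\kappa q+O(n)$.

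*Producing the other basis vectors.* Arrange the indices $n+1,\dots,d$ in a tree rooted at $n+1$, with at most $\binom nt-1$ children per vertex. Its depth can be taken to be at most $1+(1+o(1))\frac{\log d}{t\log n}$. Color the edges by $t$-element sets of letters, with distinct colors on adjacent edges. Writing $z^S=\prod_{a\in S}z_a$, set
$$T_{t+2}=\sum_{\text{edges }ij}z_iz_j\,z^{S(ij)}.$$
Contracting this tensor with $e_i$ and the letters of $S(ij)$ gives $e_j$. Each step down the tree thus adds $t+2+\kappa t\le(2+2\varepsilon)t$ to the degree.

Produce all the required letters at once. Any product of $q$ basis vectors is then a covariant of degree at most
$$q\Big((2+3\varepsilon)\frac{\log d}{\log n}+4t\Big)+O(n). \tag{C.3}$$
Taking $q=1$ proves (i). For (ii), we distinguish two cases.

*The case $d\ge\Lambda^A$.* Here $m_1\le\Lambda$, because $\binom{m+d}d\ge(d/m)^m$. So (C.2) gives $m_1\log d\le(1+O(\varepsilon))\Lambda$. In particular, $tm_1=O(\varepsilon\lambda)$. Now (C.3) with $q\le m_1$ proves (ii).

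*The case $d<\Lambda^A$.* Here $\log d\le(A+1)\log n$, so each basis vector adds a bounded amount in (C.3). Split the indices $n+1,\dots,d$ into at most $q=\lceil m_1/\log n\rceil$ intervals of length at most $\delta=\lceil d/q\rceil$. A *batch* is a monomial $z^\beta$ of degree $b$ in the variables of one interval. There are at most $d\delta^b$ batches.

Put $t'=\lceil\log(d\delta^b)/\log n\rceil+1$, which is at most $(b+1)(A+1)+2$. For large $n$, we have $\binom n{t'}\ge n^{t'-1}\ge d\delta^b$. So we can assign distinct $t'$-element sets of letters $S(\beta)$ to the batches. Since $t+2<b+t'<J$, we are free to set
$$T_{b+t'}=\sum_\beta z^\beta z^{S(\beta)}.$$
Contracting with the letters of $S(\beta)$ gives $z^\beta$, and adds at most $\kappa(b+2t')$ to the degree.

A monomial of degree at most $m_1$ is a product of letters, batches and at most $bq$ other variables. It is therefore a symmetrized covariant of degree at most
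$$\kappa m_1\Big(1+\frac{2t'}b\Big)+o(m_1+\lambda)\le\kappa m_1\Big(1+2\varepsilon+\frac{2\log\delta}{\log n}\Big)+o(m_1+\lambda).$$
We have $\log\delta\le\log(1+d/m_1)+\log\log n$. Also $m_1\log(1+d/m_1)\le(1+o(1))\nu$, by (C.2) and the inequality $\log(1+x)\le x$. Since $\nu/\log n\le(1+o(1))\lambda$, this proves (ii). ∎

### C.4 Upper bound

Passing to subsequences, it suffices to treat three cases. Fix a small $\varepsilon>0$, and let $J$ be as in Lemma C.2.

*Case 1: $d$ is bounded.* Theorem 1.1 gives $m_+\le m_0+1$.

*Case 2: $d\to\infty$ and $\log d=o(\Lambda)$.* By Lemma 2.3, both conclusions of Lemma C.2 hold for the tensors of a generic cloud $X$. In particular, some vector covariants $v_1,\dots,v_d$ of degree $o(\lambda)$ form a basis.

Let $X'$ have the same invariants as $X$ up to degree $(2+O(\varepsilon))(m_1+\lambda)$. The Gram matrices of the $v_a$ agree, so we may rotate $X'$ to get $v_a(X')=v_a(X)$. For $j\le J$, the invariants $\langle T_j,v_{a_1}\otimes\dots\otimes v_{a_j}\rangle$ have degree $o(\lambda)$. They give $T_j(X')=T_j(X)$.

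The covariants in (ii) therefore agree at $X$ and $X'$. Pairing them with $T_\ell$ gives $T_\ell(X')=T_\ell(X)$ for all $\ell\le m_1$. Lemma C.1 and (C.2) yield $m_+\le(1+O(\varepsilon))(m_0+\lambda)$.

*Case 3: $d\ge k^\gamma$ for a fixed $\gamma>0$.* Let $\eta=\min\{\varepsilon,\gamma/(2J)\}$ and $d'=\lfloor k^\eta\rfloor$, so that $J^2d'^J\le d$. Apply Lemmas C.2(i) and 2.3 in dimension $d'$. They give covariants $v_1,\dots,v_{d'}$ of degree at most
$$\omega=(2+O(\varepsilon))\,\eta\Lambda/\log\Lambda,$$
which form a basis for generic clouds of either $d$ or $k$ points in $\mathbb R^{d'}$.

The same contractions make sense in $\mathbb R^d\supset\mathbb R^{d'}$. For $X\in\mathbb R^{d\times k}$ and a polynomial $f$ on $\mathbb R^{d'}$, put
$$y_i=\big(\langle v_a(X),x_i\rangle\big)_{a\le d'},\qquad v_f=\sum_if(y_i)\,x_i .$$
Let $j_1=\lceil1/\eta\rceil+8$ and $j_2=\lceil\log d/(\eta\Lambda)\rceil+1\le j_1$. For large $k$, we have $j_1\ge m_1(d',k)$ and $\binom{j_2+d'}{d'}\ge d$. A generic $X$ has the following two properties.

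1. *The cloud $(y_i)$ is determined by its power sums of degree at most $j_1$, and polynomials of that degree interpolate arbitrary values on it.* By Lemma C.1, the clouds in $\mathbb R^{d'}$ with these properties contain a dense Zariski open set. The properties are $\mathrm{GL}(d')$-invariant, so the set may be taken invariant. Its preimage under $X\mapsto(y_i)$ is open. It is nonempty, since it contains a generic cloud lying in $\mathbb R^{d'}$.

2. *The vectors $v_f$ with $\deg f\le j_2$ span $\mathbb R^d$.* For an example, take $d$ generic points of $\mathbb R^{d'}$ and $k-d$ zero points. Polynomials of degree at most $j_2$ interpolate on $y_1,\dots,y_d$. This persists when the $d$ points are perturbed to a basis of $\mathbb R^d$, and each of them then equals some $v_f$.

Let $X'$ have the same invariants as $X$ up to degree $(j_1+j_2)(\omega+1)+2$. By the first property, the invariants $\sum_if(y_i)$ let us reorder $X'$ so that $y'_i=y_i$. By the second, we may choose a basis among the $v_f$ with $\deg f\le j_2$. Its Gram matrix is the same for both clouds, so we may rotate $X'$ to make these vectors agree.

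The invariants $\langle v_f,v_g\rangle$ now give $v_g(X')=v_g(X)$ whenever $\deg g\le j_1$. Taking $g$ equal to one at $y_i$ and zero at the other points gives $x'_i=x_i$. Therefore
$$2m_+\le(j_1+j_2)(\omega+1)+2\le(2+O(\varepsilon))\lambda .$$

Since $\varepsilon$ is arbitrary, the three cases and Section C.1 prove Theorem 4.2. ∎
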